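\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{condition}{Condition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\EndProof}{\hfill $\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Extension correspondences for hyperk\"ahler manifolds of Picard number one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\scriptsize\tableofcontents}

\section{Introduction}

The easiest way to produce a stable sheaf on a K3 surface is to extend one stable sheaf by another. Loci of extensions account for much of the known geometry of the moduli spaces. Markman \cite{M1}, building on work of Tyurin, described the Brill-Noether strata as Grassmannian bundles of extensions by trivial bundles. Bayer and Macr\`i \cite{BM2} gave the corresponding picture for every wall. In all these cases the Mukai vectors of the factors span a {\em hyperbolic} lattice. The rational curves that rule the locus then have negative square, so the locus cannot survive on a projective deformation of Picard number one. Yet a very general polarized deformation does have Picard number one. It is not a moduli space of sheaves on any K3 surface, and few of its special subvarieties are known.

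We treat the complementary case, in which the Mukai vectors span a {\em positive definite} lattice. There is no wall and no contraction. We show that the loci of extensions nevertheless persist over whole locally complete polarized families, where the surface and the sheaves no longer exist.

\bigskip
Let $\Lambda$ be the Mukai lattice, the even unimodular lattice of signature $(4,20)$. For $u\in\Lambda$ put
\[
n(u):=\tfrac12u^2+1 .
\]
Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type, $n\ge2$. Markman \cite{M2} attached to $X$ an isometric embedding $H^2(X,\ZZ)\subset\Lambda$, canonical up to $O(\Lambda)$. Its image is $v^\perp$ for a primitive vector $v$ with $n(v)=n$. A vector of $\Lambda$ is a {\em Hodge class} if it is orthogonal to $H^{2,0}(X)$.

\begin{thm}\label{thm-main}
Let $p,q\in\Lambda$ be Hodge classes which form a basis of a primitive positive definite sublattice, with $(p,q)>0$. Assume that $v=xp+yq$ with positive integers $x,y$, and set
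\[
k:=n-x\,n(p)-y\,n(q).
\]
Then $k\ge0$. There exist projective hyperk\"ahler manifolds $Y$ and $Z$, of $K3^{[n(p)]}$-type and $K3^{[n(q)]}$-type, and an irreducible subvariety $\Gamma\subset Y^x\times Z^y\times X$ with the following properties.
\begin{enumerate}
\item $\Gamma$ is Lagrangian for a sum of symplectic forms on the factors.
\item $\Gamma$ maps onto $Y^x\times Z^y$. Two points on the same irreducible component of a general fiber are joined by a chain of rational curves in $X$.
\item $\Gamma$ maps generically finitely onto a subvariety of $X$ of codimension $k$.
\item If $k=0$, then $\Gamma$ is the graph of a dominant rational map $Y^x\times Z^y\dashrightarrow X$.
\end{enumerate}
\end{thm}

The hypothesis asks only that one class of positive square, the generator of $v^\perp\cap(\ZZ p+\ZZ q)$, be of type $(1,1)$. It therefore holds on a $20$-dimensional, locally complete family of projective manifolds.

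\bigskip\noindent
{\bf Domination by products:}
Voisin \cite{V} found a dominant rational map of degree $6$ from the square of the variety of lines of a cubic fourfold to the Lehn-Lehn-Sorger-van Straten eightfold. H.~Chen \cite{Ch} interpreted it by extensions in the Kuznetsov component of the cubic. It turns out to be the first member of a doubly infinite series.

\begin{thm}\label{thm-products}
Let $a,b\ge2$ and $n=a+b$. There is a locally complete family of polarized manifolds of $K3^{[n]}$-type, each member $X$ of which admits a dominant rational map
\[
Y\times Z\dashrightarrow X\qquad\mbox{of degree}\quad\binom na ,
\]
with $Y$ of $K3^{[a]}$-type and $Z$ of $K3^{[b]}$-type. The transcendental lattice of a very general member has discriminant $4(a-1)(b-1)-1$. In particular, there are at least $\lfloor n/2\rfloor-1$ such families in every dimension $2n\ge8$.
\end{thm}

The values $a=b=2$ give the numerical invariants of Voisin's map. For $(a,b)=(2,3)$ we obtain tenfolds with a polarization of square $56$ and divisibility $8$. They are dominated with degree $10$ by the product of a fourfold of square $14$ and a sixfold of square $28$.

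\bigskip\noindent
{\bf Large orbits under rational equivalence:}
Let $S_kX$ be the set of points of $X$ whose orbit under rational equivalence has dimension at least $k$. Voisin \cite{V} proved that $\dim S_kX\le 2n-k$, and that components of dimension $2n-k$ are algebraically coisotropic. She conjectured equality for all $0\le k\le n$.

Equality is known for moduli spaces of stable objects on K3 surfaces \cite{SYZ}. Coisotropic subvarieties attached to wall divisors are constructed in \cite{KLM}. In Picard number one, the results known to us concern the index $k=1$ \cite{CMP}, or families with additional structure, such as those attached to cubic fourfolds \cite{V}; see \cite{BMS} for a survey of such families. Theorem \ref{thm-main} gives an estimate for an arbitrary polarization.

\begin{thm}\label{thm-orbits}
Let $h$ be a primitive ample class on a manifold $X$ of $K3^{[n]}$-type. Let $\gamma$ be its divisibility in $H^2(X,\ZZ)$, and let $\Delta$ be the discriminant of $h^\perp\subset H^2(X,\ZZ)$. Then $\dim S_kX=2n-k$ for some $k$ with
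\[
n-k\ \le\ \frac{4n\sqrt{h^2}}{\gamma}
\qquad\mbox{and}\qquad n-k\ \le\ 3\sqrt{n\Delta}.
\]
\end{thm}

Every lattice which occurs as $h^\perp$ does so in infinitely many dimensions. Along such a series of locally complete families, the theorem produces constant cycle subvarieties of dimension $n-O(\sqrt n)$, and they sweep out a locus of the conjectured dimension.

This falls short of Voisin's conjecture. We obtain one index $k$ for each pair $(p,q)$, and never the index $k=n$. When $X$ has Picard number one and $\gamma=1$, no pair $(p,q)$ exists and the results say nothing.

\bigskip\noindent
{\bf The method:}
We approximate $X$ by moduli spaces on twisted K3 surfaces of larger and larger discriminant. On these we build $\Gamma$ from iterated extensions, following the Stern-Brocot tree of the fraction $y/x$. The main point is a bound for the degree of $\Gamma$ which does not depend on the surface. The Brill-Noether locus, over which the extension groups jump, has codimension at least two. Hence the first two mixed degrees of $\Gamma$ can be computed over a curve, and log-concavity bounds the rest. Then we pass to a limit of cycles.

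Several ingredients are borrowed. The stability criterion is that of \cite[Lemma 9.3]{BM2}. Decompositions along lattice triangles of minimal area are used for Kuznetsov components in \cite{LLPZ}. Density of moduli spaces is exploited in \cite{MM}, and limits of cycles of bounded volume in \cite{Hu}. We use no noncommutative K3 surface and no deformation theory of $\Gamma$.

\medskip
Section \ref{sec-cycles} isolates the properties of $\Gamma$ which pass to a limit. Section \ref{sec-background} recalls what we need about periods and moduli spaces. The construction on a K3 surface and the degree bound occupy Section \ref{sec-k3}. The three theorems are proven in Section \ref{sec-proofs}.

\section{Extension cycles}\label{sec-cycles}

A limit of irreducible varieties may be reducible. We therefore replace the conclusion of Theorem \ref{thm-main} by a closed condition on cycles.

Let $X,Y,Z$ be hyperk\"ahler manifolds with symplectic forms $\sigma_X,\sigma_Y,\sigma_Z$. Put
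\[
\Pi:=Y^x\times Z^y,\qquad m:=\dim\Pi,\qquad 2n:=\dim X,\qquad k:=n-m/2,
\]
and assume that $k\ge0$. Write $\sigma_i$ for the form on the $i$-th factor of $\Pi$. Fix K\"ahler classes on $X,Y,Z$, and let $\kappa$ be the resulting class on $\Pi\times X$. The {\em degree} of a $d$-cycle is the integral of $\kappa^d$ over it.

Given a number $B$, call a nonzero effective $k$-cycle of $X$ {\em $B$-connected} if it has degree at most $B$, and any two distinct points of its support lie on a connected curve in $X$ of degree at most $B$ with rational components.

\begin{defi}\label{def-cycle}
{\rm An {\em extension cycle with bound $B$} is an effective $(m+k)$-cycle $G$ on $\Pi\times X$, of degree at most $B$, which satisfies:
\begin{enumerate}
\item For some signs $\epsilon_i$, the form $\sigma_X-\sum_i\epsilon_i\sigma_i$ vanishes on the smooth locus of the support $|G|$.
\item For every $b\in\Pi$, the fiber $|G|_b\subset X$ contains the support of a $B$-connected $k$-cycle.
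\item If $k=0$, then $G$ has degree one over $\Pi$.
\end{enumerate}}
\end{defi}

\begin{lemma}\label{lemma-component}
If $X,Y,Z$ are projective, then some irreducible component $\Gamma$ of an extension cycle has the four properties in Theorem \ref{thm-main}.
\end{lemma}

\Proof
After enlarging $B$, we may measure degrees by ample classes. The $B$-connected cycles then form a closed subset of a projective Chow variety. So the following subset of $|G|$ is Zariski closed: the pairs $(b,z)$ such that $z$ lies on a $B$-connected cycle supported in $|G|_b$. Its fibers over $\Pi$ have dimension at least $k$. It therefore contains a component $\Gamma$ of $G$ which maps onto $\Pi$.

Let $b$ be general, and let $z$ be a general point of a component of $\Gamma_b$. That component is the only component of $|G|_b$ through $z$, and it has dimension $k$. Hence it lies in a $B$-connected cycle. This proves property 2. Property 1 holds because $m+k$ is half of $\dim(\Pi\times X)$.

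At a general point $(b,z)$, the tangent space $L$ of $\Gamma$ maps onto $T_b\Pi$. Since $L$ is isotropic, $L\cap T_b\Pi$ is orthogonal to all of $T_b\Pi$, and so it vanishes. Thus $\Gamma\to X$ is generically finite onto its image, which has dimension $m+k=2n-k$. Property 4 now follows from part 3 of Definition \ref{def-cycle}.
\EndProof

\begin{lemma}\label{lemma-limit}
Let $X_s,Y_s,Z_s$ be smooth proper families over a ball, with continuously varying symplectic forms and K\"ahler forms. Let $s_j\to s$. If the fibers over each $s_j$ carry an extension cycle with bound $B$, then so do the fibers over $s$.
\end{lemma}

\Proof
By Bishop's compactness theorem \cite{Bi}, a subsequence of the cycles $G_j$ converges to an effective cycle $G$ over $s$. The convergence holds both for the currents of integration and for the supports. We may assume that the signs $\epsilon_i$ are independent of $j$. The degree bound and part 3 of the definition pass to the limit. So does part 1, because a holomorphic $2$-form $\tau$ vanishes on $|G|$ if and only if $\int_G\tau\wedge\bar\tau\wedge\kappa^{m+k-2}=0$.

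Given $b\in\Pi_s$, choose $b_j\to b$ and $B$-connected cycles $F_j$ in $|G_j|_{b_j}$. A subsequence converges to a nonzero $k$-cycle $F$ in $|G|_b$. Any two points of $|F|$ are limits of pairs of points of $|F_j|$. By Gromov compactness \cite{Gr}, a subsequence of the curves joining these pairs converges to a connected curve with rational components, of degree at most $B$. So $F$ is $B$-connected.
\EndProof

\section{Periods and moduli spaces - background}\label{sec-background}

\subsection{Models of a period}\label{sec-models}

A {\em period} is a vector $\omega\in\Lambda_\CC$ with $\omega^2=0$ and $(\omega,\bar\omega)>0$. Put $N(\omega):=\Lambda\cap\omega^\perp$. Let $u\in N(\omega)$ be primitive with $u^2>0$. A {\em model} of $(\omega,u)$ is a manifold $M$ of $K3^{[n(u)]}$-type, together with an identification $H^2(M,\ZZ)=u^\perp\subset\Lambda$ from Markman's canonical orbit, such that $H^{2,0}(M)=\CC\omega$. We give $M$ the symplectic form of class $\omega$. The following facts will be used.

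\begin{enumerate}
\item[(a)] Models exist, by the surjectivity of the period map \cite{Hu}. By the local Torelli theorem, a model of $(\omega,u)$ belongs to a family of models of $(\omega',u)$, for all periods $\omega'\in u^\perp$ near $\omega$.
\item[(b)] Let $M,M'$ be models of $(\omega,u)$. If a class $h\in u^\perp$ is ample on $M$, and $h$ or $-h$ is ample on $M'$, then there is an isomorphism $M\cong M'$ acting on $u^\perp$ by the corresponding sign \cite[Theorems 1.3 and 9.8]{M2}.
\item[(c)] A model with an integral $(1,1)$-class of positive square is projective \cite{Hu}. A class in the positive cone is K\"ahler if it is positive on all rational curves \cite{Bo}. In particular, on a projective model of Picard number one, the K\"ahler cone is the whole positive cone.
\item[(d)] For $\alpha\in H^2(M)$ and $r=n(u)$, the Fujiki relation reads
$\int_M\alpha^{2r}=\frac{(2r)!}{2^rr!}(\alpha,\alpha)^r$.
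\end{enumerate}

\subsection{Stable objects}\label{sec-stable}

Let $S$ be a projective K3 surface and let $\beta\in H^2(S,\QQ)$. The Mukai lattice of the twisted surface $(S,\beta)$ is $H^*(S,\ZZ)\cong\Lambda$, with period $\omega=(0,\sigma_S,\sigma_S\cdot\beta)$. A twisted complex $E$ has Mukai vector ${\rm ch}^\beta(E)\sqrt{{\rm td}_S}\in N(\omega)$ \cite{HS}.

Suppose that the real and imaginary parts of $\Omega\in N(\omega)_\CC$ span a positive plane, and that no vector of square $-2$ in $N(\omega)$ is orthogonal to it. Then one of $(\Omega,\cdot)$ and $(\bar\Omega,\cdot)$ is the central charge $\mathcal Z$ of a stability condition in the distinguished component \cite{Br,HMS}. The Mukai vector of a stable object has square at least $-2$.

Let $\E$ be a family of twisted complexes of class $u$ over a smooth variety $T$. For $w\in\Lambda_\CC$, define $\vartheta_\E(w)\in H^2(T,\CC)$ by pairing $w$ with the component of ${\rm ch}^\beta(\E)\sqrt{{\rm td}_S}$ in $H^2(T)\otimes H^*(S)$. This is additive in exact triangles. For a line bundle $L$ on $T$, and a second family $\E'$ of class $u'$, we have
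\begin{eqnarray}
\vartheta_{\E\otimes L}(w)&=&\vartheta_\E(w)+(u,w)\,c_1(L),\label{eq-twist}\\
-c_1\big(R\mathcal Hom_T(\E',\E)\big)&=&\vartheta_\E(u')-\vartheta_{\E'}(u).\label{eq-grr}
\end{eqnarray}
Here $R\mathcal Hom_T$ is the relative Ext complex on $T$, and (\ref{eq-grr}) is the Grothendieck-Riemann-Roch formula.

\begin{thm}\label{thm-bm}
{\rm (\cite{Y}, \cite{BM1}, \cite[Sections 2--4]{BM2})}
Let $u\in N(\omega)$ be primitive with $u^2>0$, and assume that every semistable object of class $u$ is stable. Then the moduli space $M(u)$ is a model of $(\omega,u)$, by an isometry $\theta_u:u^\perp\to H^2(M(u),\ZZ)$. If $g:T\to M(u)$ classifies a family $\E$, then $g^*\theta_u(w)=\vartheta_\E(w)$ for all $w\in u^\perp$. Moreover, $\theta_u(w)$ is ample for some $w\in u^\perp$ in the real plane of $\Omega$.
\end{thm}

Universal families exist \'etale locally on $M(u)$. They exist globally after pulling back to a smooth curve, by Tsen's theorem. Write $\sigma_u$ for the symplectic form of class $\theta_u(\omega)$.

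\begin{lemma}\label{lemma-forms}
Let $g_i:T\to M(u_i)$ classify families $\E_i$. Suppose that $\sum_i\epsilon_i[\E_i\otimes L_i]=0$ in the Grothendieck group, for signs $\epsilon_i$ and line bundles $L_i$ on $T$. Then $\sum_i\epsilon_ig_i^*\sigma_{u_i}=0$.
\end{lemma}

\Proof
The class of this form in $H^2(T,\CC)$ is zero, by (\ref{eq-twist}) and the equalities $(u_i,\omega)=0$. The form extends to a smooth compactification $\bar T$, since the $M(u_i)$ are projective. Finally, the restriction $H^{2,0}(\bar T)\to H^2(T,\CC)$ is injective.
\EndProof

\section{Iterated extensions on a K3 surface}\label{sec-k3}

Fix $p,q,x,y$ and $v$ as in Theorem \ref{thm-main}, and put $P:=\ZZ p+\ZZ q$. For $w\in\Lambda$, let $w=w_P+w_\perp$ be its decomposition in $P_\QQ\oplus P_\QQ^\perp$. Write $|u|=\sqrt{u^2}$ for $u\in P_\RR$, and set $K:=2|v|$. Throughout this section, $(S,\beta)$ is a twisted K3 surface whose period $\omega$ satisfies:

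\begin{condition}\label{cond}
$P\subset N(\omega)$, and every $w\in N(\omega)\setminus P$ has $w_\perp^2<-K^2-2$.
\end{condition}

Choose a stability condition as in Section \ref{sec-stable}, with ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$ an orthonormal basis of $P_\RR$. Then $|\mathcal Z(w)|=|w_P|$. We study the stability of extensions in Section \ref{sec-criteria}, construct $\Gamma$ in Section \ref{sec-tower}, and bound its degree in Section \ref{sec-degree}.

\subsection{Stability and the Brill-Noether locus}\label{sec-criteria}

By Condition \ref{cond} and the inequality $w^2\ge-2$,
\begin{equation}\label{eq-inP}
\mbox{a stable object $E$ with $|\mathcal Z(E)|\le K$ has its class in $P$.}
\end{equation}
Let $u\in P$ be primitive with $|u|\le K$. The stable factors of a semistable object of class $u$ have classes in $P$, on the ray of $u$. So there is only one factor, and Theorem \ref{thm-bm} applies to $u$. The isometry $\theta_u$ takes one of the two generators of $P\cap u^\perp$ to an ample class on $M(u)$. We call this generator $h_u$.

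\begin{lemma}\label{lemma-stable}
Let $a,b$ be a basis of $P$ with $|a|+|b|\le K$. Let $A,A'$ be stable objects of classes $a,b$, whose phases satisfy $0<\phi(A')-\phi(A)<1$. Then every non-split extension $A\to E\to A'$ is stable.
\end{lemma}

\Proof
Let $E_1,\dots,E_r$ be the stable factors of the Harder-Narasimhan factors of $E$. Number them so that $E_1$ has maximal phase and admits a nonzero map to $E$. Their phases lie in $[\phi(A),\phi(A')]$. Therefore
\[
\mathcal Z(E_i)=s_i\mathcal Z(a)+t_i\mathcal Z(b),\qquad s_i,t_i\ge0,\qquad \textstyle\sum s_i=\sum t_i=1 .
\]
By (\ref{eq-inP}), the $s_i$ and $t_i$ are integers. If $r>1$, it follows that $r=2$ and that $E_1$ has the phase of $A'$. Since ${\rm Hom}(E_1,A)=0$, the composition $E_1\to E\to A'$ is nonzero. It is then an isomorphism, and the extension splits.
\EndProof

After interchanging $p$ and $q$ if necessary, we may fix the phases of the objects in $Y:=M(p)$ and $Z:=M(q)$ so that $0<\phi_q-\phi_p<1$. Put $X:=M(v)$.

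\begin{lemma}\label{lemma-bn}
The locus $\{(A,A')\in Y\times Z\mid {\rm Hom}(A,A')\ne0\}$ has codimension at least $(p,q)+1\ge2$.
\end{lemma}

\Proof
Let $\Sigma$ be a component of the locus. Over an \'etale cover of a smooth open subset of $\Sigma$ there is a family of nonzero maps $A\to A'$. Their cones are non-split extensions $A'\to C\to A[1]$. Lemma \ref{lemma-stable}, applied to the basis $q,-p$, shows that $C$ is stable. By Lemma \ref{lemma-forms}, the triples $(A,A',C)$ sweep out a subvariety of $Y\times Z\times M(q-p)$ which is isotropic for $\sigma_p-\sigma_q+\sigma_{q-p}$. It dominates $\Sigma$. Hence
\[
\dim\Sigma\ \le\ n(p)+n(q)+n(q-p)\ =\ 2n(p)+2n(q)-(p,q)-1 .
\]
\EndProof

\subsection{The tower of extensions}\label{sec-tower}

A vector $u=ip+jq$ with coprime $i,j\ge1$ has a unique decomposition $u=u'+u''$ in which $u',u''$ are non-negative combinations of $p$ and $q$, form a basis of $P$, and $u'$ is the closer to $p$ in direction. These are the Farey parents of $u$. We start with $v$, which is primitive, and repeat the decomposition until only $p$ and $q$ remain. The result is a binary tree with $x$ leaves labelled $p$ and $y$ leaves labelled $q$. Since $(p,q)>0$, any two labels have positive pairing, and each label has length at most $|v|$. We refer to a vertex by its label when no confusion can arise.

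Index the factors of $\Pi=Y^x\times Z^y$ by the leaves, and let $f_i\in\{p,q\}$ be the label of the leaf $i$. Let $U\subset\Pi$ be the open set of tuples $(F_i)$ with ${\rm Hom}(F_i,F_j)=0$ for all $i\ne j$. Its complement consists of diagonals and of pullbacks of the locus in Lemma \ref{lemma-bn}. Thus
\begin{equation}\label{eq-codim}
{\rm codim}(\Pi\setminus U)\ge2 .
\end{equation}
For a tuple in $U$ and $i\ne j$, Serre duality shows that ${\rm Ext}^l(F_j,F_i)$ vanishes for $l\ne1$. The same is then true for two objects built by extensions from disjoint sets of leaves.

We work upward from the leaves. At a vertex $u=u'+u''$, suppose that families $\E_{u'}$ and $\E_{u''}$ have been constructed. Their relative Ext complex is $V_u[-1]$, where $V_u=\mathcal Ext^1(\E_{u''},\E_{u'})$ is a vector bundle of rank $(u',u'')\ge1$. Pass to the bundle of lines in $V_u$. Over it we have the universal extension
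\[
\E_{u'}\otimes\OO_u(1)\ \longrightarrow\ \E_u\ \longrightarrow\ \E_{u''} .
\]
Its members are stable by Lemma \ref{lemma-stable}.

The families $\F_i$ at the leaves exist only \'etale locally. They are unique up to line bundles, so the projective bundles glue. We obtain a smooth projective morphism $\pi:\Gamma^\circ\to U$ and a classifying morphism $\varphi:\Gamma^\circ\to X$. The identity $n(u)=n(u')+n(u'')+(u',u'')-1$ shows that $\pi$ has relative dimension $k$. In particular $k\ge0$.

We record two consequences of the construction. Let $W_{ji}:=\mathcal Ext^1(\F_j,\F_i)$, a bundle of rank $(f_i,f_j)>0$. By a {\em monomial} we mean a tensor product of the line bundles $\OO_u(\pm1)$ which is determined by the tree.
\begin{enumerate}
\item[(T1)] $\E_v$ is an iterated extension of the families $\F_i\otimes L_i$, where the $L_i$ are monomials.
\item[(T2)] $V_u$ has a filtration by subbundles whose quotients are the $W_{ji}$ twisted by monomials. Here $i$ runs over the leaves below $u'$, and $j$ over those below $u''$.
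\end{enumerate}

\begin{lemma}\label{lemma-gamma}
The morphism $(\pi,\varphi):\Gamma^\circ\to U\times X$ is injective. The closure $\Gamma\subset\Pi\times X$ of its image is irreducible of dimension $m+k$, and the form $\sigma_v-\sum_i\sigma_{f_i}$ vanishes on it.
\end{lemma}

\Proof
Consider two points over the same tuple in $U$, and suppose that they give isomorphic objects $E_u\cong\tilde E_u$ at a vertex $u$. Since ${\rm Hom}(E_{u'},\tilde E_{u''})=0$, the isomorphism extends to a morphism of the two triangles. The induced maps $E_{u'}\to\tilde E_{u'}$ and $E_{u''}\to\tilde E_{u''}$ are nonzero. By stability they are isomorphisms. By induction the two points agree below $u$. The two maps are then scalars, so the extension classes at $u$ are proportional. This proves injectivity. The statement about forms follows from (T1) and Lemma \ref{lemma-forms}.
\EndProof

\subsection{The degree bound}\label{sec-degree}

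\begin{prop}\label{prop-bound}
With respect to the ample classes $h_p,h_q,h_v$, the variety $\Gamma$ is an extension cycle with a bound $B$ which depends only on $p^2$, $q^2$, $(p,q)$, $x$ and $y$.
\end{prop}

\Proof
In this proof, ``bounded'' means bounded in terms of those five numbers. Let $H$ be the sum of the given ample classes on the factors of $\Pi$, and write $h=\theta_v(h_v)$. Consider the integers
\[
d_j:=h^{k+j}\cdot H^{m-j}\cdot\Gamma,\qquad 0\le j\le m .
\]
The degree of $\Gamma$ is $\sum_j\binom{m+k}{k+j}d_j$. We have $d_0\ge1$ by Lemma \ref{lemma-gamma}. The classes $h$ and $H$ are nef on the irreducible variety $\Gamma$. So the Khovanskii-Teissier inequalities \cite[Section 1.6]{La} give
\[
d_j\ \le\ d_0^{\,j-1}d_j\ \le\ d_1^{\,j}\qquad(j\ge1).
\]
It therefore suffices to bound $d_0$ and $d_1$.

\smallskip\noindent
{\bf Step I} (degrees on a curve).
Let $eH$ be very ample, and let $C$ be the intersection of $m-1$ general members of $|eH|$. By (\ref{eq-codim}), $C$ lies in $U$. Choose families $\F_i$ over $C$, and regard each $\vartheta_{\F_i}(w)$ as a number. For $w\in P$, write $w=w'+\frac{(w,f_i)}{f_i^2}f_i$. Then $w'$ is a rational multiple of $h_{f_i}$, and
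\[
\vartheta_{\F_i}(w)=\theta_{f_i}(w')\cdot C+(w,f_i)\,c_i,\qquad c_i:=\vartheta_{\F_i}(f_i)/f_i^2 .
\]
By (\ref{eq-twist}), we may twist $\F_i$ by a line bundle on $C$ so that $0\le c_i<1$. This changes neither the tower nor $\varphi$. By the Fujiki relation, $\theta_{f_i}(h_{f_i})\cdot C$ is $e^{m-1}$ times a bounded number. We conclude, using (\ref{eq-grr}), that the numbers
\begin{equation}\label{eq-numbers}
\vartheta_{\F_i}(h_v)\qquad\mbox{and}\qquad \deg W_{ji}=\vartheta_{\F_i}(f_j)-\vartheta_{\F_j}(f_i)
\end{equation}
are bounded after division by $e^{m-1}$.

\smallskip\noindent
{\bf Step II} (the bounds for $d_0$ and $d_1$).
Let $T=\pi^{-1}(C)$, and let $\eta$ be the class of a fiber of $T\to C$, so that $\eta^2=0$. Put $\xi_u=c_1(\OO_u(1))$. By (T1),
\begin{equation}\label{eq-pullback}
\varphi^*h=\sum_i\Big(\vartheta_{\F_i}(h_v)\,\eta+(h_v,f_i)\,c_1(L_i)\Big).
\end{equation}
Intersection numbers of $\eta$ and the $\xi_u$ on $T$ are computed by the projective bundle formula from the Chern classes of the $V_u$. By (T2), these are determined by the tree, the ranks $(f_i,f_j)$, and the classes $c(W_{ji})=1+(\deg W_{ji})\eta$.

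It follows that $(\varphi^*h)^k\cdot\eta$ is bounded. It also follows that $(\varphi^*h)^{k+1}$ is a linear form in the numbers (\ref{eq-numbers}), with bounded coefficients. Since
\[
d_0=H^m\cdot\big((\varphi^*h)^k\cdot\eta\big)\qquad\mbox{and}\qquad d_1=e^{1-m}(\varphi^*h)^{k+1},
\]
both $d_0$ and $d_1$ are bounded.

\smallskip\noindent
{\bf Step III} (rational chains).
Restrict the tower to a point of $U$. The $W_{ji}$ become trivial. By (T2), each $V_u$ then contains a monomial as a line subbundle. So each projective bundle in the tower has a section, on which $\OO_u(1)$ restricts to a monomial.

To join two points, move each along a line to the section, and then join their images within the section by induction. The resulting chain has a bounded number of components, and each $\xi_u$ has bounded degree on each of them. By (\ref{eq-pullback}), its $h$-degree is bounded. The degree of the fiber itself was bounded in Step II. Hence $\Gamma_b$ is $B$-connected for $b\in U$, with $B$ bounded. For $b\notin U$, take a limit of such fibers, as in the proof of Lemma \ref{lemma-limit}.

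This proves part 2 of Definition \ref{def-cycle}. Part 1 is Lemma \ref{lemma-gamma}. If $k=0$, then $\pi$ is an isomorphism, which gives part 3.
\EndProof

\section{Passing to the limit}\label{sec-proofs}

\subsection{Approximation by twisted K3 surfaces}

Let $D$ be the set of periods orthogonal to $P$. The lattice $P^\perp$ has signature $(2,20)$, and the periods with $N(\omega)=P$ are dense in $D$.

\begin{lemma}\label{lemma-density}
Every $\omega\in D$ with $N(\omega)=P$ is a limit of periods $\omega_j\in D$ of projective twisted K3 surfaces which satisfy Condition \ref{cond}.
\end{lemma}

\Proof
Choose a nonzero $\lambda\in P_\RR^\perp$ orthogonal to $\omega$. Then $\lambda^2<0$, so we can add a vector of $P_\RR$ to $\lambda$ and obtain an isotropic vector. Rational isotropic vectors are dense among the real ones. Hence there are isotropic vectors $w_j\in\Lambda_\QQ$ such that $\lambda_j:=(w_j)_\perp$ tends to $\lambda$. Choose very general periods $\omega_j\in D\cap\lambda_j^\perp$ tending to $\omega$. Then $N(\omega_j)_\QQ=P_\QQ\oplus\QQ\lambda_j$. This space has signature $(2,1)$ and contains $w_j$.

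Identify $\Lambda$ with the cohomology lattice of a K3 surface so that $w_j$ is a multiple of $(0,0,1)$. Then $\omega_j=(0,\sigma,c)$, where $\sigma$ is the period of a K3 surface $S$. Since $N(\omega_j)_\QQ$ is nondegenerate, it contains a vector of the form $(1,\beta,s)$. Orthogonality to $\omega_j$ gives $c=\sigma\cdot\beta$. So $\omega_j$ is the period of $(S,\beta)$. The surface $S$ is projective, because its rational N\'eron-Severi group $(N(\omega_j)_\QQ\c[...] w_j^\perp)/\QQ w_j$ is positive definite of rank one.

Suppose that Condition \ref{cond} fails for infinitely many $j$. We then obtain nonzero vectors $\mu_j$ in the dual lattice of $P^\perp$, orthogonal to $\omega_j$, with $\mu_j^2\ge-K^2-2$. The spaces $P_\RR^\perp\cap\omega_j^\perp$ are negative definite and converge to the negative definite space $P_\RR^\perp\cap\omega^\perp$. So the $\mu_j$ are bounded, and a subsequence is constant. Its value is a nonzero rational vector orthogonal to both $P$ and $\omega$. This contradicts $N(\omega)=P$.
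\EndProof

\subsection{Proof of Theorem \ref{thm-main}}

Let $\omega\in D$, and let $X,Y,Z$ be any models of $(\omega,v)$, $(\omega,p)$ and $(\omega,q)$. They are projective by \ref{sec-models}(c). By \ref{sec-models}(a), they belong to families of models over a neighborhood of $\omega$ in $D$. For each $u\in\{v,p,q\}$, let $h_u$ now be the generator of $P\cap u^\perp$ which lies in the positive cone.

\smallskip\noindent
{\bf The case $N(\omega)=P$:}
The three classes $h_u$ are ample, and they remain ample on nearby fibers. Take periods $\omega_j\to\omega$ as in Lemma \ref{lemma-density}. By \ref{sec-models}(b), the polarized fibers over $\omega_j$ are isomorphic to the moduli spaces $M(v)$, $M(p)$ and $M(q)$ of Section \ref{sec-k3}. These isomorphisms preserve the symplectic forms up to sign. By Proposition \ref{prop-bound}, the fibers over $\omega_j$ carry extension cycles with a bound $B$ independent of $j$ and of $\omega$. By Lemma \ref{lemma-limit}, so do $X,Y,Z$, with respect to the classes $h_u$.

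\smallskip\noindent
{\bf The general case:}
Choose periods $\omega_j\to\omega$ in $D$ with $N(\omega_j)=P$. Choose continuously varying K\"ahler forms on the fibers of the three families, with classes $\kappa_u$. For a large constant $c$, the classes $ch_u-\kappa_u$ lie in the positive cone over $\omega$, and hence over all nearby periods. Over $\omega_j$ they are therefore K\"ahler, by \ref{sec-models}(c).

Consequently, the $\kappa$-degree of an effective $d$-cycle over $\omega_j$ is at most $c^d$ times its degree for the classes $h_u$. The extension cycles provided by the first case thus have a common bound with respect to the $\kappa_u$. Lemma \ref{lemma-limit} gives an extension cycle for $X,Y,Z$, and Lemma \ref{lemma-component} completes the proof.
\EndProof

Note that the forms in part 1 of the theorem are those of class $\pm\omega$. Note also that parts 2 and 3, together with Voisin's upper bound, give $\dim S_kX=2n-k$.

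\subsection{Proof of Theorem \ref{thm-products}}

Let $P$ be the lattice with basis $p,q$, where $p^2=2a-2$, $q^2=2b-2$ and $(p,q)=1$. It is even and positive definite, of discriminant $4(a-1)(b-1)-1$, and it embeds primitively in $\Lambda$. The vector $v=p+q$ has $n(v)=a+b$, so $k=0$. The models of $(\omega,v)$, $\omega\in D$, on which $h_v$ is ample form a locally complete polarized family. A very general member has transcendental lattice $P^\perp$. For fixed $n$, its discriminant determines the pair $\{a,b\}$.

Theorem \ref{thm-main} gives a dominant rational map $\varphi:Y\times Z\dashrightarrow X$ with $\varphi^*\sigma_X=\pm\sigma_Y\pm\sigma_Z$. On each of the three manifolds, the class $\sigma+\bar\sigma$ has square $t:=2(\omega,\bar\omega)$. Integrate the form $\varphi^*(\sigma_X+\bar\sigma_X)^{2n}$ over $Y\times Z$. The Fujiki relation yields
\[
\deg(\varphi)\,\frac{(2n)!}{2^nn!}\,t^n=\binom{2n}{2a}\frac{(2a)!}{2^aa!}\,\frac{(2b)!}{2^bb!}\,t^n .
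\]
Hence $\deg\varphi=n!/(a!\,b!)$.
\EndProof

\subsection{Proof of Theorem \ref{thm-orbits}}

Let $P$ be the saturation of $\ZZ v+\ZZ h$ in $\Lambda$. It is positive definite. Its orthogonal complement is $h^\perp\subset H^2(X,\ZZ)$, so its discriminant is $\Delta=v^2h^2/\gamma^2$.

Choose a reduced basis of $P$, that is, one with $0\le2(e_1,e_2)\le e_1^2\le e_2^2$. Then $e_1^2e_2^2\le4\Delta/3$. Since $e_1^2\ge2$, we get $e_2^2\le2\Delta/3$. Consider the cyclic sequence formed by
\[
e_1,\quad e_1+e_2,\quad e_2,\quad e_2-e_1
\]
followed by their negatives. Any two consecutive vectors $p,q$ form a basis of $P$, with $(p,q)>0$ and $p^2+q^2\le4e_2^2\le8\Delta/3$. The cones they span cover the plane. So $v=xp+yq$ for one such pair, with integers $x,y\ge0$.

Put $k=n-x\,n(p)-y\,n(q)$. If $xy>0$, then $\dim S_kX=2n-k$ by Theorem \ref{thm-main}. If $xy=0$, then $v$ is $p$ or $q$, so $k=0$ and the equality is trivial. In both cases, the inequality $n(u)\le u^2$ and the Cauchy-Schwarz inequality give
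\[
n-k\ \le\ xp^2+yq^2\ \le\ \sqrt{x^2p^2+y^2q^2}\,\sqrt{p^2+q^2}\ \le\ \sqrt{8v^2\Delta/3}.
\]
Since $v^2<2n$ and $\Delta=v^2h^2/\gamma^2$, the right hand side is smaller than both $3\sqrt{n\Delta}$ and $4n\sqrt{h^2}/\gamma$.
\EndProof

\end{document}
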